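\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\cQ{{\mathcal Q}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\newcommand{\C}{\mathbb C}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\pagestyle{plain}

\title{Correlation functions and invariants of the Heisenberg vertex algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cH(n)$ be the Heisenberg vertex algebra of rank $n$. Linshaw proved that $\cH(n)^G$ is strongly finitely generated for every reductive $G\subset O(n)$, first assuming a conjecture on $\cH(n)^{O(n)}$, and later unconditionally. We give a short proof of the unconditional theorem. It combines one determinantal identity with Euler's equation for correlation functions, and needs no structure theory or representation theory of $\cH(n)^{O(n)}$. In an appendix, on which this proof does not depend, we also establish the conjecture: $\cH(n)^{O(n)}$ is of type $\cW(2,4,\dots,n^2+3n)$ for all $n$.
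\end{abstract}

\keywords{Heisenberg vertex algebra; orbifold; invariant theory; strong finite generation; correlation function}
\maketitle
\tableofcontents

\section{Introduction}

A subset of a vertex algebra $\cV$ is a {\it strong generating set} if $\cV$ is spanned by the iterated Wick products of its elements and their derivatives. The Hilbert problem for vertex algebras asks whether the existence of a finite strong generating set passes from $\cV$ to $\cV^G$, when $G$ is a reductive group of automorphisms. A basic case is the rank $n$ Heisenberg algebra $\cH(n)$, on which $O(n)$ acts. As a vector space, $\cH(n)^G$ is the ring of invariants of infinitely many copies of $\C^n$. Classical invariant theory bounds the {\it degrees} of its generators. The difficulty is to bound their {\it weights}.

For $n=1$, the algebra $\cH(1)^{O(1)}$ is of type $\cW(2,4)$ by Dong-Nagatomo \cite{DN}. In \cite{LII}, Linshaw conjectured that $\cH(n)^{O(n)}$ is always of type $\cW(2,4,\dots,n^2+3n)$, and checked this by computer for $n=2,3$. The main result of that paper, Theorem 6.9, deduces from the conjecture that $\cH(n)^G$ is strongly finitely generated for all reductive $G$. In \cite{LIII} he verified the conjecture for $n\leq 6$, and removed it from the hypotheses of the theorem. The resulting proof has two stages. One first shows that $\cH(n)^{O(n)}$ is strongly finitely generated, by analyzing the quantum corrections to Weyl's relations. One then studies $\cH(n)$ as a module over this algebra, using the Dong-Li-Mason decomposition, the commutativity of the Zhu algebra, and a series of lemmas on spanning sets of highest-weight modules. This scheme originates in \cite{LI}, and has been extended to general free field algebras \cite{CL}.

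Here we prove the unconditional theorem directly (Theorem \ref{main}), treating all groups at once, including $O(n)$. There are three steps. In Section \ref{secrel} we expand one vanishing determinant, and find that a high derivative of each Heisenberg generator is a sum of Wick products with quadratic $O(n)$-invariants. In Section \ref{seccor} we insert this relation into correlation functions. Euler's equation then shows that in each fixed degree, the large weights in which new generators could be needed are eigenvalues of a single finite matrix. In Section \ref{secgen} the classical degree bound and the Reynolds operator finish the proof. Apart from that degree bound, we use only textbook facts about vertex algebras.

Several of the ideas are borrowed. The use of Weyl's polarization theorem, and the idea of extracting a decoupling relation from a determinant, are Linshaw's \cite{LI}\cite{LII}. Lemma \ref{path} solves in closed form a recursion of the kind used in \cite{LIII}. The passage from a relation to differential equations goes back to \cite{BPZ}, and Section \ref{seccor} adapts the $C_1$-cofiniteness arguments of Nahm \cite{N}, Huang \cite{H}, and especially Miyamoto \cite[Lemma 3]{M}. For {\it finite} groups, Riesen \cite{R} recently solved the Hilbert problem for simple, connected, nonnegatively graded vertex algebras. He also combines a classical degree bound with a weight bound coming from differential equations, but his weight bound depends on the finiteness of the group. Gu-Sun \cite{GS} treat permutation orbifolds by means of a single relation and Miyamoto's theorem. We do not assume any of these results.

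The computation in Section \ref{secrel} also settles the conjecture of \cite{LII}, which to our knowledge was open for $n>6$. We prove it in the Appendix, which is not needed for Theorem \ref{main}. Finally, in \cite{LIII} the strong finite generation of reductive orbifolds of affine vertex algebras at generic level is reduced by deformation to the Heisenberg case, so the proof of that theorem is shortened as well.

\section{Vertex algebras}

We collect some standard facts, which can be found in \cite{FBZ}\cite{FHL}\cite{K}. Let $\cV=\bigoplus_{N\geq 0}\cV[N]$ be a vertex algebra over $\C$, graded by weight, with $\cV[0]=\C 1$. Put $\cV_+=\bigoplus_{N>0}\cV[N]$. The field attached to $u\in\cV$ is $u(z)=\sum_k u(k)z^{-k-1}$, and $u(k)$ raises weight by $\wt u-k-1$. The parts of this sum with $k<0$ and $k\geq 0$ are denoted by $u(z)_-$ and $u(z)_+$.

The Wick product is $\no{uv}=u(-1)v$, and iterated Wick products are nested to the right. For subspaces $U,W\subset \cV$, we write $\no{UW}$ for the span of all $\no{uw}$ with $u\in U$ and $w\in W$. The translation operator $\partial$ is a derivation of the Wick product, and
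\begin{gather}
(\partial u)(z)=\frac{d}{dz}u(z),\qquad k!\,u(-k-1)v=\no{(\partial^ku)v}\quad (k\geq 0),\label{der}\\
(\no{uv})(z)=u(z)_-v(z)+v(z)u(z)_+,\qquad u(z)_+1=0,\label{wick}\\
[u(z)_+,v(w)]=\sum_{k\geq 0}\frac{(u(k)v)(w)}{(z-w)^{k+1}}\qquad (|z|>|w|).\label{ope}
\end{gather}
If $\lambda$ is a linear functional on $\cV$ supported in a single weight, the series $\lambda(u_1(z_1)\cdots u_d(z_d)1)$ is the expansion of a rational function in the region $|z_1|>\cdots>|z_d|$. This {\it correlation function} does not change when the fields $u_r(z_r)$ are reordered.

We will use the following well-known criterion.

\begin{lemma}\label{crit}
Let $S\subset\cV_+$ be a set of homogeneous elements. If the smallest subspace that contains $S$ and is closed under $\partial$ and Wick products is $\cV_+$, then $S$ strongly generates $\cV$.
\end{lemma}

\begin{proof}
Let $J=\sum_{s\in S,\,k<0}s(k)\cV$. The elements $u$ such that $u(k)\cV\subset J$ for all $k<0$ form a subspace containing $S$. It is closed under $\partial$ by \eqref{der}. It is closed under Wick products because \eqref{wick} gives
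$$(\no{uv})(k)=\sum_{l\geq 0}\big(u(-1-l)v(k+l)+v(k-1-l)u(l)\big).$$
Hence $u=u(-1)1\in J$ for all $u\in\cV_+$. The claim follows from \eqref{der} by induction on weight.
\end{proof}

The Heisenberg algebra $\cH=\cH(n)$ has generators $\alpha^1,\dots,\alpha^n$ with $\alpha^i(z)\alpha^j(w)\sim\delta_{i,j}(z-w)^{-2}$, and Virasoro element $L=\frac12\sum_i\no{\alpha^i\alpha^i}$. Its underlying space is the polynomial ring in the variables
$$x^i_a=\partial^{a-1}\alpha^i,\qquad 1\leq i\leq n,\quad a\geq 1,$$
where $x^i_a$ has weight $a$. The word {\it degree} always refers to polynomial degree, and juxtaposition denotes the commutative product. The operator $\partial$ is the derivation $x^i_a\mapsto x^i_{a+1}$, and
\begin{equation}\label{field}
x^i_a(z)=\sum_{k\geq 0}\frac{z^k}{k!}\,x^i_{a+k}-(-1)^a\sum_{c\geq 1}\frac{(a+c-1)!}{z^{a+c}}\,\frac{\partial}{\partial x^i_c}.
\end{equation}
The field of a monomial is the product of the corresponding series \eqref{field}, with all partial derivatives placed on the right. In particular, if $f,g$ are homogeneous of degrees $d,e$, then
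\begin{equation}\label{lower}
\deg(\no{fg}-fg)<d+e.
\end{equation}
An automorphism of $\cH$ fixing $L$ acts on the span of the $\alpha^i$ and preserves the form $\alpha^i(1)\alpha^j=\delta_{i,j}$. It is therefore an element of $O(n)$, acting on the polynomial ring by the same linear substitution in $x^1_a,\dots,x^n_a$ for each $a$.

\section{A decoupling relation in $\cH(n)$}\label{secrel}

Let $\cQ$ be the span of the quadratic $O(n)$-invariants
$$q_{a,b}=\sum_{i=1}^nx^i_ax^i_b,\qquad a,b\geq 1,$$
and put $B_{a,b}=(-1)^b/(a+b)$. Taking the coefficient of $z^0$ in $q_{a,b}(z)$, we obtain from \eqref{field}
\begin{equation}\label{rule}
\no{q_{a,b}\,v}=q_{a,b}\,v-E_{a,b}\,v\qquad (v\in\cH),
\end{equation}
where $E_{a,b}$ is the derivation of the polynomial ring given by
$$E_{a,b}\,x^i_c=(B_{c,a}+B_{c,b})\,x^i_{a+b+c}.$$

Let $\cM$ be the span of the products $q_{a_1,b_1}\cdots q_{a_k,b_k}x^i_c$, with $k\geq 0$. Both $\cQ$ and $\cM$ are stable under $\partial$. By \eqref{field}, each mode of an element of $\cQ$ is a locally finite linear combination of the operators
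$$\sum_i x^i_ax^i_b,\qquad \sum_ix^i_a\frac{\partial}{\partial x^i_b},\qquad \sum_i\frac{\partial^2}{\partial x^i_a\partial x^i_b}.$$
These preserve $\cM$ by the Leibniz rule, so $q(k)\cM\subset\cM$ for all $q\in\cQ$ and $k\in\mathbb Z$.

Modulo $\no{\cQ\cM}$, formula \eqref{rule} removes the factors $q_{a,b}$ one at a time, and the result can be written down. An {\it arrangement} of $k$ pairs $(a_1,b_1),\dots,(a_k,b_k)$ is a sequence $(u_1,v_1),\dots,(u_k,v_k)$ obtained by ordering the pairs, and ordering the two entries within each pair. Entries are regarded as distinct even if their values agree, so there are $2^kk!$ arrangements.

\begin{lemma}\label{path}
If $p=q_{a_1,b_1}\cdots q_{a_k,b_k}x^i_c$ has weight $N$, then
$$p\equiv\Big(\sum B_{v_0,u_1}B_{v_1,u_2}\cdots B_{v_{k-1},u_k}\Big)\,x^i_N\quad\text{modulo }\no{\cQ\cM},$$
where $v_0=c$ and the sum runs over all arrangements.
\end{lemma}

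\begin{proof}
The identity $\frac1{r(r+s)}+\frac1{s(r+s)}=\frac1{rs}$, with $r=v+a$ and $s=b+u$, gives
$B_{v,a}B_{v+a+b,u}+B_{u,b}B_{v,u+a+b}=B_{v,a}B_{b,u}$, since all three terms have the sign $(-1)^{a+u}$. Symmetrizing in $a$ and $b$, we get
\begin{multline}\label{insert}
(B_{v,a}+B_{v,b})B_{v+a+b,u}+(B_{u,a}+B_{u,b})B_{v,u+a+b}\\
=B_{v,a}B_{b,u}+B_{v,b}B_{a,u}.
\end{multline}

The lemma is trivial for $k=0$, so assume it for $k$ and consider $q_{a,b}\,p\equiv E_{a,b}\,p$. The right side is a sum over the $2k+1$ lower indices $y$ of $p$, in which $y$ is replaced by $y+a+b$ and a factor $B_{y,a}+B_{y,b}$ is introduced. Apply the inductive hypothesis to each term, and fix an arrangement of the $k$ pairs.

Each index other than $v_k$ occurs in exactly one factor $B_{v,u}$. By \eqref{insert}, the two indices of this factor together contribute the two arrangements in which $(a,b)$ or $(b,a)$ is inserted between $v$ and $u$. The index $v_k$ contributes the two arrangements in which the new pair comes last. Every arrangement of the $k+1$ pairs arises exactly once.
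\end{proof}

\begin{lemma}\label{cofinite}
There is an integer $K\geq 2$ such that every homogeneous element of $\cM$ of weight at least $K$ lies in $\no{\cQ\cM}$.
\end{lemma}

\begin{proof}
Choose distinct even positive integers $a_0,\dots,a_n,b_1,\dots,b_n$, and let $K$ be their sum. It suffices to show that $x^i_K\in\no{\cQ\cM}$ for all $i$. Indeed, $\no{\cQ\cM}$ is stable under $\partial$, so it then contains $x^i_N$ for all $N\geq K$, and Lemma \ref{path} applies.

Consider the matrix with rows $(x^i_{a_r},q_{a_r,b_1},\dots,q_{a_r,b_n})$, for $0\leq r\leq n$. Its $n+1$ columns are combinations, with polynomial coefficients, of the $n$ columns $(x^l_{a_r})_r$ for $1\leq l\leq n$. Its determinant therefore vanishes:
\begin{equation}\label{det}
\sum_{\sigma}\sgn(\sigma)\,q_{a_{\sigma(1)},b_1}\cdots q_{a_{\sigma(n)},b_n}\,x^i_{a_{\sigma(0)}}=0.
\end{equation}
Here $\sigma$ runs over the permutations of $\{0,\dots,n\}$. We apply Lemma \ref{path} to each term, and sum over $\sigma$ with the arrangement held fixed. Note that $B_{v,u}=1/(v+u)$, because all indices are even.

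Suppose that some pair occurs in the order $(a_{\sigma(j)},b_j)$, and take the first such pair. The entry preceding it is some $a_{\sigma(l)}$, and these two $a$'s occur only in the factor $1/(a_{\sigma(l)}+a_{\sigma(j)})$. The product is then symmetric in $\sigma(l)$ and $\sigma(j)$, so the alternating sum is zero.

There remain $n!$ arrangements, of the form $(b_{j_1},a_{\sigma(j_1)}),\dots,(b_{j_n},a_{\sigma(j_n)})$. For such an arrangement the product is $\prod_{j=1}^n1/(a_{\sigma\gamma(j)}+b_j)$, where $\gamma$ is the cycle $j_n\mapsto\cdots\mapsto j_1\mapsto 0\mapsto j_n$. Since $\sgn(\gamma)=(-1)^n$, equation \eqref{det} becomes
$$(-1)^n\,n!\,\det\Big(1,\frac1{a_r+b_1},\dots,\frac1{a_r+b_n}\Big)_{0\leq r\leq n}\;x^i_K\ \in\ \no{\cQ\cM}.$$
A nontrivial linear combination of the functions $1,\frac1{t+b_1},\dots,\frac1{t+b_n}$ has at most $n$ zeros. Hence this determinant is nonzero.
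\end{proof}

\section{Correlation functions}\label{seccor}

Define a weight-graded subspace of $\cH$ by
$$\cC=\no{\cQ\,\cH_+}+\partial\cQ.$$

\begin{lemma}\label{cutoff}
Fix $d\geq 1$. For all but finitely many $N$, every monomial of degree $d$ and weight $N$ lies in $\cC$.
\end{lemma}

\begin{proof}
Let $N>dK$, with $K$ as in Lemma \ref{cofinite}. Let $\lambda$ be any linear functional on $\cH$ that is supported in weight $N$ and vanishes on $\cC$. For a tuple $\mathbf u=(u_1,\dots,u_d)$ of weight-homogeneous elements of $\cM$, put $|\mathbf u|=\sum_r\wt u_r$ and
$$F(\mathbf u)=\lambda\big(u_1(z_1)\cdots u_d(z_d)1\big)\in\mathbb F=\C(z_1,\dots,z_d).$$

Let $q\in\cQ$ be homogeneous of weight less than $N$. We claim that $\lambda(q(k)v)=0$ for all $k<0$ and $v\in\cH$. By \eqref{der}, $q(k)v$ lies in $\cC$ if $v\in\cH_+$, and also if $v=1$ and $k<-1$. In the remaining case, $q(-1)1=q$ does not have weight $N$. This proves the claim.

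Now expand $(\no{qu_1})(z_1)$ by \eqref{wick}. By the claim, $\lambda$ kills the term beginning with $q(z_1)_-$. In the other term, use \eqref{ope} to move $q(z_1)_+$ to the right, where it kills $1$. The result is
\begin{equation}\label{ward}
F(\no{qu_1},u_2,\dots,u_d)=\sum_{s=2}^d\sum_{k\geq 0}\frac{F(u_1,\dots,q(k)u_s,\dots,u_d)}{(z_1-z_s)^{k+1}}.
\end{equation}
The sum is finite. Each tuple on the right has entries in $\cM$, and has smaller total weight than the tuple on the left. Since the fields can be reordered, the analogous formula holds in every position.

Choose a weight-homogeneous basis of $\cM$ containing $\alpha^1,\dots,\alpha^n$. Let $T$ be the finite set of $d$-tuples of basis vectors, each of weight less than $K$. Suppose that $|\mathbf u|\leq dK$. If an entry of $\mathbf u$ has weight at least $K$, Lemma \ref{cofinite} expresses it as a sum of terms $\no{qv}$ of the same weight, with $v\in\cM$. Here $\wt q\leq dK<N$, so \eqref{ward} applies. By induction on $|\mathbf u|$, we conclude that $F(\mathbf u)$ is an $\mathbb F$-linear combination of the $F(\mathbf t)$ with $\mathbf t\in T$, {\it with coefficients independent of $N$ and $\lambda$}.

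For $\mathbf t\in T$, the function $F(\mathbf t)$ is homogeneous of degree $N-|\mathbf t|$ in $z_1,\dots,z_d$. By \eqref{der}, Euler's equation reads
$$N\,F(\mathbf t)=|\mathbf t|\,F(\mathbf t)+\sum_{r=1}^dz_r\,F(t_1,\dots,\partial t_r,\dots,t_d).$$
All tuples on the right have total weight at most $dK$. Hence the vector $\mathbf F=(F(\mathbf t))_{\mathbf t\in T}$ satisfies
$$N\,\mathbf F=A\,\mathbf F,$$
where $A$ is a square matrix over $\mathbb F$ that depends on neither $N$ nor $\lambda$.

If $N$ is not one of the finitely many eigenvalues of $A$, then $\mathbf F=0$. In particular, $\lambda(\alpha^{i_1}(z_1)\cdots\alpha^{i_d}(z_d)1)=0$ for all $i_1,\dots,i_d$. Taking the coefficient of $z_1^{a_1-1}\cdots z_d^{a_d-1}$ gives $\lambda(x^{i_1}_{a_1}\cdots x^{i_d}_{a_d})=0$. Since this holds for every $\lambda$ as above, the monomials of degree $d$ and weight $N$ lie in $\cC$.
\end{proof}

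\section{Invariant subalgebras under reductive groups}\label{secgen}

Let $G\subset O(n)$ be reductive. By Hilbert's theorem, the $G$-invariant polynomials in the variables $x^i_a$ with $a\leq n$ form a finitely generated ring. By Weyl's theorem \cite[Theorem 2.5.A]{W}, the polarizations of its generators generate the ring of invariants in all the $x^i_a$. Polarization preserves degree, so we have the following bound.

\begin{thm}[Hilbert, Weyl]\label{weyl}
There is an integer $D$ such that $\cH^G$, with the commutative product, is generated by elements of degree at most $D$.
\end{thm}

We can now prove the main theorem of \cite{LII}, without its hypothesis on $\cH(n)^{O(n)}$.

\begin{thm}\label{main}
For every $n\geq 1$ and every reductive group $G$ of automorphisms of $\cH(n)$ fixing $L$, the vertex algebra $\cH(n)^G$ is strongly finitely generated.
\end{thm}

\begin{proof}
Choose $D$ as in Theorem \ref{weyl}. By Lemma \ref{cutoff}, there is an $N_0$ such that $\cC$ contains all monomials of degree between $1$ and $D$ and weight greater than $N_0$. Let $S$ be a homogeneous basis of the finite-dimensional space $\bigoplus_{N=1}^{N_0}\cH^G[N]$. Let $\cB$ be the smallest subspace containing $S$ that is closed under $\partial$ and Wick products.

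The group $G$ preserves both weight and degree. By Lemma \ref{crit}, it suffices to show that $\cB$ contains every invariant $f$ that is homogeneous of weight $N\geq 1$ and degree $d$. We use induction on $N$, and for fixed $N$, induction on $d$. We may assume that $N>N_0$.

If $d>D$, then $f$ is a sum of products $gh$ of weight $N$ and degree $d$, where $g$ and $h$ are homogeneous invariants of positive weight. By induction $g,h\in\cB$, so $\no{gh}\in\cB$. By \eqref{lower}, the invariant $gh-\no{gh}$ has degree less than $d$, so it also lies in $\cB$. Hence $f\in\cB$.

If $d\leq D$, then $f\in\cC$. Write $f=\sum_s\no{q_sv_s}+\partial q$, where $q,q_s\in\cQ$ and $v_s\in\cH_+$ are weight-homogeneous, and every term has weight $N$. Since $G$ is reductive, there is a Reynolds projection $\rho:\cH\to\cH^G$. It preserves weight and commutes with the $G$-equivariant operators $q_s(-1)$. Therefore
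$$f=\rho(f)=\sum_s\no{q_s\,\rho(v_s)}+\partial q.$$
The elements $q$, $q_s$ and $\rho(v_s)$ are invariants of positive weight less than $N$. They lie in $\cB$ by induction, and hence so does $f$.
\end{proof}

\section{Appendix: the structure of $\cH(n)^{O(n)}$}

In this Appendix we prove the conjecture of \cite{LII}, using a cyclic version of Lemma \ref{path}. Put
$$\cA=\cH(n)^{O(n)},\qquad \cC_0=\no{\cQ\cA_+}+\partial\cQ,\qquad j^{2k}=q_{1,2k+1}.$$
Thus $j^{2k}$ has weight $2k+2$, as in \cite{LII}. Let $P$ be the polynomial ring in variables $Q_{a,b}=Q_{b,a}$ of weight $a+b$, and let $P_+$ be the ideal they generate. Weyl's first and second fundamental theorems \cite[Theorems 2.9.A and 2.17.A]{W} say that the ring homomorphism $\pi:P\to\cA$ with $\pi(Q_{a,b})=q_{a,b}$ is onto, and that its kernel is generated by the minors of size $n+1$ of the matrix $(Q_{a,b})$. In particular, $\pi$ is injective in weights below $n^2+3n+2$. We lift $E_{a,b}$ to a derivation of $P$ by setting
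$$E_{a,b}Q_{u,v}=(B_{u,a}+B_{u,b})Q_{u+a+b,v}+(B_{v,a}+B_{v,b})Q_{u,v+a+b}.$$
Define a linear functional $\tau$ on $P_+$ by
$$\tau(Q_{a_1,b_1}\cdots Q_{a_k,b_k})=\sum B_{v_1,u_2}\cdots B_{v_{k-1},u_k}B_{v_k,u_1},$$
where the sum runs over the $2^k(k-1)!$ arrangements up to cyclic rotation. For example, $\tau(Q_{a,b})=((-1)^a+(-1)^b)/(a+b)$.

\begin{lemma}\label{cycle}
If $p\in P_+$ has weight $N$, then $\tau(Q_{a,b}\,p)=\tau(E_{a,b}\,p)$, and
$$\pi(p)\equiv-\frac N2\,\tau(p)\,q_{1,N-1}\quad\text{modulo }\cC_0.$$
\end{lemma}

\begin{proof}
In each summand defining $\tau$, every index occurs in exactly one factor $B_{v,u}$. By \eqref{insert}, applying $E_{a,b}$ amounts to inserting $(a,b)$ or $(b,a)$ into each gap of each cyclic arrangement. This proves the first assertion.

By \eqref{rule} we have $\pi(Q_{a,b}\,p)\equiv\pi(E_{a,b}\,p)$. Induction on degree therefore reduces the second assertion to $p=Q_{a,b}$. Since $\partial q_{u,v}=q_{u+1,v}+q_{u,v+1}$, the element $q_{a,b}$ is congruent to both $-(-1)^aq_{1,N-1}$ and $-(-1)^bq_{1,N-1}$. Take the average.
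\end{proof}

Let $I$ be a set of $m$ positive integers, and put $Q_I=(Q_{a,b})_{a,b\in I}$ and $B=(B_{a,b})_{a,b\in I}$. Then $B=C\Sigma$, where $C=(1/(a+b))_{a,b\in I}$ and $\Sigma$ is diagonal with entries $(-1)^a$. The matrix $C$ is positive definite, being the Gram matrix of the functions $t^{a-1/2}$ in $L^2(0,1)$. In particular, $B$ is invertible. We evaluate $\tau(\det Q_I)$ with anticommuting variables, a standard device for identities of this type (see \cite{CSS}).

\begin{lemma}\label{formula}
We have
$$\tau(\det Q_I)=(-1)^{m-1}(m-1)!\,\det B\,\big(m+2-\tr(B^{-1}B^T)\big).$$
\end{lemma}

\begin{proof}
Let $\theta=(\theta_a)_{a\in I}$ and $\eta=(\eta_a)_{a\in I}$ be columns of generators of an exterior algebra, and put $\omega=\prod_a\theta_a\eta_a$. For any $m\times m$ matrix $Y$ with entries in $P$,
\begin{equation}\label{grass}
(\theta^TY\eta)^m=m!\,\det(Y)\,\omega.
\end{equation}
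Let $X$ be the symmetric matrix with entries $X_{a,b}=\theta_a\eta_b+\theta_b\eta_a$, so that $\theta^TQ_I\eta=\frac12\sum_{a,b} X_{a,b}Q_{a,b}$. Apply $\tau$ coefficientwise to the $m$th power of this element. Each cyclic arrangement contributes $2^{-m}\tr((XB)^m)$, so \eqref{grass} gives
$$m\,\tau(\det Q_I)\,\omega=\tr((XB)^m).$$

Write $X=UW$, where $U$ has the two columns $\theta,\eta$, and $W$ has the two rows $\eta^T,-\theta^T$. Their entries are odd, so $\tr((XB)^m)=-\tr((WBU)^m)$. Put $B_\pm=\frac12(B\pm B^T)$, and define commuting elements
$$s=\theta^TB_+\eta,\quad t=\theta^TB_-\eta,\quad f=\theta^TB_-\theta,\quad g=\eta^TB_-\eta,\quad w=t^2-fg.$$
Then $-WBU=s+Z$, where $Z=\left(\begin{smallmatrix}-t&-g\\ f&t\end{smallmatrix}\right)$ has trace zero and $Z^2=w$. Hence
\begin{equation}\label{binom}
m\,\tau(\det Q_I)\,\omega=2(-1)^{m-1}\sum_k\binom m{2k}s^{m-2k}w^k.
\end{equation}

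Let $\epsilon$ be the even derivation with $\epsilon\theta_a=\eta_a$ and $\epsilon\eta_a=0$. It satisfies $\epsilon t=g$, $\epsilon f=2t$ and $\epsilon s=\epsilon g=\epsilon w=0$, so
$$\epsilon(t^{2l-1}f)=(2l+1)t^{2l}-(2l-1)t^{2l-2}w.$$
For $1\leq l\leq k\leq m/2$, the element $s^{m-2k}w^{k-l}t^{2l-1}f$ has degree $m+1$ in the $\theta_a$, and is therefore zero. Applying $\epsilon$ and summing over $l=1,\dots,k$, we get
$$s^{m-2k}w^k=(2k+1)s^{m-2k}t^{2k}.$$
Thus the sum in \eqref{binom} is the derivative at $y=1$ of
$$\tfrac12\,y\big((s+yt)^m+(s-yt)^m\big)=m!\,y\det(B_++yB_-)\,\omega.$$
Here we used \eqref{grass} and the fact that $B_+-yB_-$ is the transpose of $B_++yB_-$. This derivative is $m!\det B\,(1+\tr(B^{-1}B_-))\,\omega$. The lemma follows, since $2\tr(B^{-1}B_-)=m-\tr(B^{-1}B^T)$.
\end{proof}

\begin{lemma}\label{nonzero}
If $I=\{1,\dots,n,h\}$ with $h>n\geq 1$, then $\tau(\det Q_I)\neq 0$.
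\end{lemma}

\begin{proof}
We must show that the trace of $B^{-1}B^T=(\Sigma C\Sigma)^{-1}C$ is not $m+2$. Suppose first that $n=1$, so that $m+2=4$. If $h$ is odd, the trace is $2$. If $h$ is even, it is $2+16h/(h-1)^2$, which is not $4$ because $(h-1)^2$ is odd.

Now let $n\geq 2$. The matrices $C$ and $\Sigma C\Sigma$ are positive definite and have the same determinant. So the eigenvalues $\mu_1,\dots,\mu_m$ of $(\Sigma C\Sigma)^{-1}C$ are positive and have product $1$. Taking $y=(1,1,0,\dots,0)^T$, we see that the largest one is at least
$$\frac{y^TCy}{y^T\Sigma C\Sigma y}=\frac{\frac12+\frac23+\frac14}{\frac12-\frac23+\frac14}=17.$$
The function $\mu-1-\log\mu$ is nonnegative, and is increasing for $\mu\geq 1$. Therefore
$$\tr(B^{-1}B^T)-m=\sum_r(\mu_r-1-\log\mu_r)\geq 16-\log 17>2,$$
as required.
\end{proof}

\begin{thm}\label{type}
For all $n\geq 1$, the set $\{j^0,j^2,\dots,j^{n^2+3n-2}\}$ strongly generates $\cH(n)^{O(n)}$, and is minimal with this property. Thus $\cH(n)^{O(n)}$ is of type $\cW(2,4,\dots,n^2+3n)$.
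\end{thm}

\begin{proof}
By Lemma \ref{cycle}, $q_{1,N-1}$ spans $\cA[N]$ modulo $\cC_0$ for each $N\geq 2$. If $N$ is odd, then $\tau(Q_{1,N-1})=0$, so $q_{1,N-1}\in\cC_0$. If $N$ is even and $N\geq n^2+3n+2$, write $N=n(n+1)+2h$ with $h>n$, and put $I=\{1,\dots,n,h\}$. Then $\det Q_I$ has weight $N$ and lies in the kernel of $\pi$. Lemmas \ref{cycle} and \ref{nonzero} again give $q_{1,N-1}\in\cC_0$. Homogeneous elements of $\cC_0$ are sums of Wick products and derivatives of elements of $\cA_+$ of lower weight. Strong generation now follows from Lemma \ref{crit}, by induction on weight.

For minimality, let $N\leq n^2+3n$ be even. Any iterated Wick product of weight $N$ in the generators other than $j^{N-2}$ and their derivatives lies in $\cC_0$. So it suffices to show that $j^{N-2}\notin\cC_0$. Suppose otherwise. Since $\pi$ is injective in weight $N$, the variable $Q_{1,N-1}$ would be a linear combination of elements $Q_{a,b}\,p-E_{a,b}\,p$ with $p\in P_+$, and elements $Q_{a+1,b}+Q_{a,b+1}$. All of these are killed by $\tau$, whereas $\tau(Q_{1,N-1})=-2/N$.
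\end{proof}

\begin{remark}
In \cite{LII} the conjecture is phrased as the nonvanishing of a remainder $R_0$. This is the term in $j^{n^2+3n}$ that appears when $\det(q_{a,b})_{a,b\in I}$, for $I=\{1,\dots,n+1\}$, is rewritten using Wick products and derivatives. By Lemmas \ref{cycle} and \ref{formula}, its coefficient is
$$\frac{(-1)^n(n+2)!}{2}\,\det B\,\big(\tr(B^{-1}B^T)-n-3\big).$$
For $n=2$, we have $\det B=1/43200$ and the trace is $899$. For $n=3$, we have $\det B=1/423360000$ and the trace is $24196$. The resulting values $149/600$ and $-2419/705600$ agree with the computer calculations in the Appendix of \cite{LII}.
\end{remark}

\end{document}
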